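\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\med}{med}

\title{Small Steps Are Enough to Control the Legislature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ali, Bernheim, Bloedel, and Console Battilana show that an agenda setter who may propose any policy in any round obtains her favorite from every default if and only if preferences are manipulable. We prove the same theorem when amendments are restricted. All she needs is one admissible improvement at each improvable policy. For arbitrary restrictions on $m$ policies, we characterize when she is a dictator and show that the optimal bound on the number of rounds is $\binom m2$. In the spatial model, we characterize manipulability exactly and find the optimal order of the number of rounds when amendments must be small.
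\end{abstract}

\section{Introduction}

Legislatures seldom let their leaders put any policy to a vote at any time. Amendments may have to be germane, to touch only a few subjects, or to move only a limited sum of money. We ask whether such rules protect a majority from the person who controls the agenda.

McKelvey (1976) shows that an agenda setter can lead myopic voters anywhere, and Shepsle and Weingast (1984) show that sophisticated voters sharply limit what a fixed agenda can achieve. Ali, Bernheim, Bloedel, and Console Battilana (2023), henceforth ABBC, find that this limit disappears when proposals are chosen in real time before a deadline. Call one policy an \emph{improvement} on another if the agenda setter and a majority strictly prefer it. A problem is \emph{manipulable} if every policy other than her favorite has an improvement. ABBC prove that, given enough rounds, she is a dictator exactly in the manipulable problems.

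Their agenda setter may propose anything. Their extension to other procedures rests on a richness condition that serves the same purpose. The assumption matters, because restrictions on proposals are a classical source of stability (Kramer, 1972; Shepsle, 1979). It is also central to their proof, which identifies the outcome by iterating her favorite improvement. Under restrictions that formula is false. Nor can one discard her extra options to obtain a lower bound, since without commitment an extra option can hurt her.

The theorem nevertheless survives. Call an amendment rule \emph{permissive} if, whenever the default has an improvement, the rule admits at least one. Informally:

\begin{quote}
\textbf{Main Result.} \emph{Under any permissive amendment rule, manipulability is necessary and sufficient for the agenda setter to be a dictator once there are enough rounds.}
\end{quote}

Theorem~\ref{thm:finite} proves this for $m$ policies with ABBC's bound of $m-1$ rounds. Theorem~\ref{thm:cont} proves it for continuous policy spaces and for grids in them. The unrestricted rule gives back ABBC's Theorems 1--3. With concave utilities, every positive cap on the size of amendments is permissive.

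Our argument compares horizons instead of computing the outcome. Suppose that $k$ rounds lead to an improvable policy. Given one more round, the agenda setter can make the same opening move a round earlier. By induction, the resulting default leads to an improvement on the old outcome. Rejection leads to the old outcome itself, so the move passes.

Theorem~\ref{thm:any} drops permissiveness as well. Under any rule on a finite policy space, if she can gain something from every default other than her favorite, then she obtains her favorite from all of them. This takes at most $\binom m2$ rounds, and the bound is attained with three voters.

In the spatial model, Theorem~\ref{thm:spatial} reduces manipulability to a condition at her ideal point. When it holds, amendments of length at most $r$ take her from distance $R$ to distance $\delta$ in $O(R/r+\log(r/\delta))$ rounds, and this order is optimal. By comparison, the bound in ABBC's proof grows at least like $\delta^{-2}$ even without a cap. In divide-the-dollar, she takes everything within three rounds of the earliest date that a cap allows.

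\paragraph{Related work.} The model, manipulability, the tie-breaking refinement, and the use of a uniform one-step gain are due to ABBC. Bernheim, Rangel, and Rayo (2006) study real-time agenda setting with changing proposers. Duggan and Ma (2017) obtain extreme power under a closed rule, and their constrained core is close to the set of unimprovable policies. Diermeier and Fong (2011) and Anesi and Seidmann (2014) study reconsideration without a deadline, and we borrow the word ``immovable'' from the latter. Schofield (1978) shows that small majority-approved steps can travel widely. Our spatial condition is a weak-inequality version of his condition for local cycles, imposed at a single point. Feld, Grofman, and Miller (1989) bound the length of spatial agendas. These last two papers concern paths on which each step is preferred to the one before, whereas our voters care only about the final outcome.

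Section~\ref{sec:example} presents an example and Section~\ref{sec:model} the model. Section~\ref{sec:main} states the main results, Section~\ref{sec:app} applies them, and Section~\ref{sec:proc} treats richer procedures. Section~\ref{sec:concl} concludes. Proofs not given in the text are in the Appendix.

\section{An Example}\label{sec:example}

We begin with the preferences of ABBC's leading example. The agenda setter ranks four policies $w\succ x\succ y\succ z$. Three voters rank them $(z,w,x,y)$, $(x,y,z,w)$, and $(y,z,w,x)$. The only improvements are $y$ on $z$, $x$ on $y$, and $w$ on $x$. Without restrictions, she obtains $w$ in three rounds.

Now place the policies on a line in the order $x,z,y,w$, and admit only amendments to an adjacent policy. Just one admissible amendment, from $z$ to $y$, is an improvement. Backward induction gives the following final outcomes.

\begin{center}
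\begin{tabular}{c|ccccccc}
Rounds left & 0&1&2&3&4&5&6\\ \hline
Default $x$ & $x$&$x$&$x$&$x$&$x$&$x$&$w$\\
Default $z$ & $z$&$y$&$x$&$x$&$x$&$w$&$w$\\
Default $y$ & $y$&$y$&$y$&$x$&$w$&$w$&$w$\\
Default $w$ & $w$&$w$&$w$&$w$&$w$&$w$&$w$
\end{tabular}
\end{center}

An entry changes when a neighbor's entry in the preceding column improves on it. She is still a dictator, but she needs six rounds. From $x$ she opens with $z$, her worst policy. It passes because voters see that they are choosing between $w$ and $x$.

A second example shows that more freedom can hurt her. Keep her ranking, let every voter rank $z$ last, and let majorities prefer $w$ to $x$, $x$ to $y$, and $y$ to $w$. Admit only $y\to z$, $z\to x$, and $x\to w$. From $y$ she obtains $x$ with two rounds and $w$ with three. Now admit $z\to w$ as well. Passing $z$ before the last round then always leads to $w$, which loses to $y$. She can no longer move $y$ at all.

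\section{Model}\label{sec:model}

\paragraph{Collective Choice Problem.} An agenda setter $A$ and voters $1,\dots,n$ have continuous utilities $u_i$ on a metric space $X$. A voting rule is a nonempty family of nonempty winning coalitions, closed under taking supersets. Our examples and applications use simple majority with $n$ odd. We write $y\succ_M x$ (respectively $y\succeq_M x$) if every member of some winning coalition strictly (respectively weakly) prefers $y$ to $x$.

Policy $y$ \emph{improves on} $x$, written $y\rhd x$, if $y\succ_A x$ and $y\succ_M x$. The problem is \emph{manipulable} if every policy that does not maximize $u_A$ is improvable.

\paragraph{Legislative Procedure.} An \emph{amendment rule} assigns to each policy $x$ a set $\Gamma(x)\subseteq X$ containing $x$. There are $T$ rounds and an initial default $x^0$. In a round with default $x$, the agenda setter proposes some $a\in\Gamma(x)$, which becomes the default if a winning coalition votes for it. Only the final policy matters for payoffs. ABBC study the case $\Gamma(x)=X$.

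\begin{definition}
The rule $\Gamma$ is \emph{permissive} if every improvable $x$ has an improvement in $\Gamma(x)$.
\end{definition}

The admitted improvement need not be her favorite, and the rest of $\Gamma(x)$ is arbitrary. Suppose that $X$ is convex and utilities are concave. If $y\rhd x$, then every point of the segment $(x,y]$ improves on $x$. Hence $\Gamma$ is permissive whenever each $\Gamma(x)$ is a neighborhood of $x$.

\paragraph{Solution Concept.} As in ABBC, an \emph{equilibrium} is a subgame perfect equilibrium with as-if pivotal voting. That is, when passage and rejection lead to definite outcomes, a voter who strictly prefers one of them votes accordingly. The agenda setter is a \emph{dictator with $T$ rounds} if every equilibrium, from every default, yields her favorite policy.

\section{The Power of Restricted Agenda Control}\label{sec:main}

\subsection{Dictatorial Power under Permissive Rules}

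In this subsection and the next, $X$ has $m\ge2$ elements and all preferences are strict.

\begin{theorem}\label{thm:finite}
Let $\Gamma$ be permissive and $T\ge m-1$. As the default varies, the equilibrium outcomes are exactly the unimprovable policies. Hence the agenda setter is a dictator with $T$ rounds if and only if the problem is manipulable.
\end{theorem}

Under any rule, the game with default $x$ and $k$ rounds has a unique equilibrium outcome $g_k(x)$. Indeed, $g_0(x)=x$. Given $g_k$, proposing $a$ with $k+1$ rounds left yields $g_k(a)$ if $g_k(a)\succ_M g_k(x)$, and yields $g_k(x)$ otherwise. Therefore
\begin{equation}\label{eq:rec}
g_{k+1}(x)=\text{her favorite in }\{g_k(x)\}\cup\{g_k(a):a\in\Gamma(x),\ g_k(a)\rhd g_k(x)\}.
\end{equation}
In particular, $g_{k+1}(x)$ either equals $g_k(x)$ or improves on it. The next lemma replaces ABBC's formula for the outcome. It says that if she could move a policy as a default, then that policy cannot persist as an outcome.

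\begin{lemma}\label{lem:shift}
Under any rule, if $g_k(x)=q$ and $g_\tau(q)\ne q$, then $g_{k+\tau}(x)\succ_A q$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is immediate. For $k\ge1$, \eqref{eq:rec} gives some $a\in\Gamma(x)$, possibly $x$, with $g_{k-1}(a)=q$. By induction there is a first $j\in\{k,\dots,k-1+\tau\}$ with $g_j(a)\ne q$. Since $g_{j-1}(a)=q$, we have $g_j(a)\rhd q$. Now either $g_j(x)\succ_A q$ already, or $g_j(x)=q$ and \eqref{eq:rec} gives $g_{j+1}(x)\succeq_A g_j(a)\succ_A q$. Since $j+1\le k+\tau$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Permissiveness gives $g_1(q)\ne q$ for every improvable $q$. By Lemma~\ref{lem:shift}, the sequence $g_0(x),g_1(x),\dots$ rises strictly in her ranking until it reaches an unimprovable policy. This takes at most $m-1$ steps, and the sequence is constant afterward. Conversely, an unimprovable default is its own outcome.
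\end{proof}

\subsection{Dictatorial Power under Arbitrary Rules}

The first example of Section~\ref{sec:example} shows that permissiveness is not necessary. Call $q$ \emph{immovable} if $g_k(q)=q$ for every $k$. Every unimprovable policy is immovable, and a policy with an admissible improvement is not.

\begin{theorem}\label{thm:any}
Let $\Gamma$ be any amendment rule.
\begin{enumerate}
\item[(a)] For $T\ge\binom m2$, the map $g_T$ does not depend on $T$, and its range is the set of immovable policies. Hence the agenda setter is a dictator with $T$ rounds if and only if her favorite is the only immovable policy.
\item[(b)] For every $m$, there are three voters and a nearest-neighbor rule on a line for which she is a dictator with $\binom m2$ rounds but not with fewer.
\item[(c)] Given the rankings and $\Gamma$, deciding whether the condition in (a) holds under simple majority is $\mathsf P$-complete under logarithmic-space reductions.
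\end{enumerate}
\end{theorem}

Unlike manipulability, the condition in (a) refers to a recursion. Part (c) explains why. Manipulability can be checked in logarithmic space, as can any condition that quantifies over a fixed number of policies and refers only to $\succ_A$, $\succ_M$, and $\Gamma$. Unless all of $\mathsf P$ is decidable in logarithmic space, no such condition characterizes dictatorship under arbitrary rules.

\subsection{Near-Dictatorial Power with a Continuum of Policies}

We now allow indifference. Some discipline on ties is then needed even without restrictions, as ABBC show in divide-the-dollar. Restrictions add a difficulty: continuation outcomes may be discontinuous in the proposal, so a best proposal need not exist. We therefore weaken their refinement by taking limits.

\begin{definition}
For $\varepsilon\ge0$, a strategy profile is \emph{$\varepsilon$-non-capricious} if:
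\begin{enumerate}
\item[(i)] the continuation outcome is a deterministic function $f_k(x)$ of the default $x$ and the number $k$ of rounds left;
\item[(ii)] voting is as-if pivotal, and for each $y\ne x$, each voter casts the same vote whenever passage leads to $y$ and rejection to $x$;
\item[(iii)] the agenda setter can never gain more than $\varepsilon$ by changing her current proposal.
\end{enumerate}
An equilibrium is \emph{regular} if its outcome is deterministic and is a limit of outcomes of $\varepsilon_j$-non-capricious profiles with $\varepsilon_j\to0$.
\end{definition}

The case $\varepsilon=0$ is ABBC's non-capricious equilibrium, so every such equilibrium is regular. Regular equilibria are exact equilibria.

We also cover grids, where no refinement is needed. A \emph{finite $\varepsilon$-approximation} consists of a finite $Y\subseteq X$ on which preferences are strict and a rule $\Gamma'$ on $Y$, such that for each $x\in Y$ every point of $\Gamma(x)$ is within $\varepsilon$ of $\Gamma'(x)$. When $\Gamma(x)=X$, these include ABBC's generic grids.

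\begin{theorem}\label{thm:cont}
Let $\Gamma$ be a continuous correspondence with compact values.
\begin{enumerate}
\item[(a)] A regular equilibrium exists for every default and horizon. If the default is unimprovable, some regular equilibrium has it as the outcome.
\end{enumerate}
Suppose also that $X$ is compact and $\Gamma$ is permissive, and let $u_A^*=\max u_A$.
\begin{enumerate}
\item[(b)] The problem is manipulable if and only if, for each $\delta>0$, there is $T_\delta$ such that every regular equilibrium with $T\ge T_\delta$ rounds gives her at least $u_A^*-\delta$ from every default.
\item[(c)] If the problem is manipulable, then $T_\delta$ and $\varepsilon_\delta>0$ can be chosen so that this guarantee also holds in every equilibrium of every finite $\varepsilon_\delta$-approximation.
\end{enumerate}
\end{theorem}

Manipulability is needed in (c) too, since an unimprovable default stays in place in any approximation that contains it.

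The proof, and all our applications, rest on a quantitative version of Lemma~\ref{lem:shift}. Define her one-round value by
\[
V(x)=\sup\{u_A(y):y\in\Gamma(x),\text{ and }y=x\text{ or }y\succ_M x\}.
\]

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(a)] In an $\varepsilon$-non-capricious profile, if $x$ can be the default with $k+1$ rounds left, then $f_{k+1}(x)\succeq_M f_k(x)$ and
\[
u_A(f_{k+1}(x))\ge V(f_k(x))-(k+1)\varepsilon.
\]
\item[(b)] If $\Gamma$ is continuous with compact values, the outcome of a regular equilibrium is the last term of a sequence $y_0=x^0,y_1,\dots,y_T$ with
\begin{equation}\label{eq:chain}
y_{k+1}\succeq_M y_k\quad\text{and}\quad u_A(y_{k+1})\ge V(y_k).
\end{equation}
\end{enumerate}
\end{lemma}

The sequence lists outcomes at successive horizons. It need not be the path of play, and its steps need not be admissible amendments.

\section{Restrictions in Spatial and Distributive Politics}\label{sec:app}

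\subsection{Spatial Politics}

Let $X=\R^d$ and $u_i(x)=-\frac12\|x-x_i\|^2$, and put her ideal point at $x_A=0$. Fix a cap $r>0$ and a closed set $D=-D$ of unit vectors, and let
\[
\Gamma(x)=\{x+tv:v\in D,\ 0\le t\le r\}.
\]
Write $\med(v)$ for the median of $v\cdot x_1,\dots,v\cdot x_n$, and let $W=\{v:\med(v)\ge0\}$. These are the directions in which a majority does not lose, to first order, by leaving her ideal point. Call $D$ \emph{spanning} if for every $z\ne0$ there is $v\in D\cap W$ with $v\cdot z<0$. In that case compactness gives
\[
\kappa:=\min_{\|z\|=1}\ \max_{v\in D\cap W}(-v\cdot z)\in(0,1].
\]

\begin{theorem}\label{thm:spatial}
\begin{enumerate}
\item[(a)] Let $D$ be spanning, $\|x^0\|\le R$, and $0<\delta\le r$. Every regular equilibrium ends within $\delta$ of her ideal point if
\[
T\ge\frac{2R}{\kappa r}+\frac{2}{\kappa^2}\log\frac{r}{\kappa\delta}+2.
\]
\item[(b)] The problem is manipulable if and only if the whole unit sphere is spanning.
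\item[(c)] Let $D$ be the unit sphere, and let $x_i\cdot x_j>0$ for all voters $i,j$. There are $\beta>0$ and $\lambda\in(0,1)$ such that, for each $r\le2\beta$, some default of norm $r/2$ leads in every regular equilibrium to an outcome of norm at least $\lambda^Tr/2$.
\end{enumerate}
\end{theorem}

Thus, under any cap, either some default is stuck or convergence is geometric. No genericity assumption is involved. From a default of norm $R$, feasibility alone requires $(R-\delta)/r$ rounds. Together with (c), this shows that the order $R/r+\log(r/\delta)$ cannot be improved.

Part (a) also applies to rules that limit the subjects of an amendment.

\begin{theorem}\label{thm:subjects}
Let $n,d\ge3$. Draw the coordinates of the voters' ideal points independently, from densities that may depend on the issue but not on the voter.
\begin{enumerate}
\item[(a)] Almost surely, the directions that change at most three issues are spanning, and so are the directions along some $d+1$ lines.
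\item[(b)] The directions that change at most two issues are spanning with probability at least $1-n^{1-\lfloor d/2\rfloor}$.
\end{enumerate}
\end{theorem}

The three-issue claim adapts the geometry of ABBC's Theorem 4. They also show that a problem with only one or two issues can robustly fail to be manipulable. By Theorem~\ref{thm:subjects}, one- or two-dimensional amendments to a larger problem need not offer the same protection.

\subsection{Distributive Politics}

Let a policy divide a dollar among the agenda setter and $n\ge3$ voters, each of whom cares only about his own share. An amendment may reallocate at most $r>0$, so that $\Gamma(x)=\{y\in X:\frac12\|y-x\|_1\le r\}$.

\begin{theorem}\label{thm:dollar}
With at least $\lceil1/r\rceil+3$ rounds, the agenda setter obtains the whole dollar in every regular equilibrium, from every default.
\end{theorem}

Starting from nothing, she would need $\lceil1/r\rceil$ rounds even if the voters approved everything. Their votes therefore delay her by at most three rounds beyond that benchmark.

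\section{Histories, Deadlines, and Adjournment}\label{sec:proc}

Actual rules may depend on earlier amendments or tighten near the deadline. They may also let some proposals end the session. Return to $m$ policies and strict preferences. A \emph{record} $\sigma$ lists the initial default and the amendments adopted so far, and $\pi(\sigma)$ is its last entry. With $k$ rounds left, the agenda setter may let the round lapse or choose from $P_k(\sigma)\subseteq X\times\{0,1\}$. Passing $(a,0)$ appends $a$ to the record. Passing $(a,1)$ enacts $a$ and ends the game.

\begin{theorem}\label{thm:proc}
The conclusions of Theorem~\ref{thm:finite} hold if, for all $\sigma$ and $k\ge1$:
\begin{enumerate}
\item[(i)] $P_k(\sigma)\subseteq P_{k+1}(\sigma)$;
\item[(ii)] if $\pi(\sigma)$ is improvable, then $P_1(\sigma)$ contains an improvement on it, with or without adjournment;
\item[(iii)] if $(q,1)\in P_k(\sigma)$ and $q\ne\pi(\sigma)$ is improvable, then $(p,1)\in P_k(\sigma)$ for some $p\rhd q$.
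\end{enumerate}
\end{theorem}

The amendment, closed-rule, and open-rule procedures in ABBC all qualify. The theorem does exclude two features, and each can defeat her.

The first is a ban on renewing a rejected amendment. Take the preferences of our first example and admit $z\to y$, $y\to x$, and $x\to w$. From $y$, proposing $x$ before the last round pits $w$ against $y$ and fails, so she waits and obtains $x$. From $z$, proposing $y$ before the last round therefore pits $x$ against $z$ and fails. She ends with $y$ at every positive horizon.

The second is a rule that loosens at the deadline. Take the preferences of our second example and add a policy $v$ that everyone ranks last. Always admit $v\to z$, $z\to w$, $y\to x$, and $x\to w$. In the last round, also admit $v\to y$. The problem is manipulable and each round's rule is permissive. Yet from $v$, an early proposal of $z$ pits $w$ against $y$, so she again ends with $y$.

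\section{Conclusion}\label{sec:concl}

Real-time agenda control does not depend on the freedom to propose anything. One admissible improvement at each improvable policy is enough, and on finite policy spaces we have characterized dictatorship under every rule $\Gamma$. With a continuum of policies, our characterization covers only permissive rules. We leave open, in particular, when she is a dictator in the spatial model if each amendment may change just one issue.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ali, S. N., B. D. Bernheim, A. W. Bloedel, and S. Console Battilana (2023): ``Who Controls the Agenda Controls the Legislature,'' \emph{American Economic Review}, 113, 3090--3128. Theorem numbers refer to the 2022 version, ``Who Controls the Agenda Controls the Polity,'' arXiv:2212.01263.

Anesi, V. and D. J. Seidmann (2014): ``Bargaining over an Endogenous Agenda,'' \emph{Theoretical Economics}, 9, 445--482.

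Bernheim, B. D., A. Rangel, and L. Rayo (2006): ``The Power of the Last Word in Legislative Policy Making,'' \emph{Econometrica}, 74, 1161--1190.

Diermeier, D. and P. Fong (2011): ``Legislative Bargaining with Reconsideration,'' \emph{Quarterly Journal of Economics}, 126, 947--985.

Duggan, J. and Z. Ma (2017): ``Extreme Agenda Setting Power in Dynamic Bargaining Games,'' working paper, University of Rochester.

Feld, S. L., B. Grofman, and N. R. Miller (1989): ``Limits on Agenda Control in Spatial Voting Games,'' \emph{Mathematical and Computer Modelling}, 12, 405--416.

Goldschlager, L. M. (1977): ``The Monotone and Planar Circuit Value Problems Are Log Space Complete for P,'' \emph{SIGACT News}, 9(2), 25--29.

Hellwig, M., W. Leininger, P. J. Reny, and A. J. Robson (1990): ``Subgame Perfect Equilibrium in Continuous Games of Perfect Information,'' \emph{Journal of Economic Theory}, 52, 406--422.

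Kramer, G. H. (1972): ``Sophisticated Voting over Multidimensional Choice Spaces,'' \emph{Journal of Mathematical Sociology}, 2, 165--180.

McGarvey, D. C. (1953): ``A Theorem on the Construction of Voting Paradoxes,'' \emph{Econometrica}, 21, 608--610.

McKelvey, R. D. (1976): ``Intransitivities in Multidimensional Voting Models and Some Implications for Agenda Control,'' \emph{Journal of Economic Theory}, 12, 472--482.

Schofield, N. (1978): ``Instability of Simple Dynamic Games,'' \emph{Review of Economic Studies}, 45, 575--594.

Shepsle, K. A. (1979): ``Institutional Arrangements and Equilibrium in Multidimensional Voting Models,'' \emph{American Journal of Political Science}, 23, 27--59.

Shepsle, K. A. and B. R. Weingast (1984): ``Uncovered Sets and Sophisticated Voting Outcomes with Implications for Agenda Institutions,'' \emph{American Journal of Political Science}, 28, 49--74.

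\endgroup

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:any}}

Call $g_k(x)$ the \emph{value} held by $x$ at step $k$.

\paragraph{Part (a).} Number the policies $0,\dots,m-1$ from her worst to her best. The sum $\sum_x g_k(x)$ starts at $\binom m2$, never exceeds $2\binom m2$, and rises whenever $g_{k+1}\ne g_k$. By \eqref{eq:rec}, once two consecutive maps agree, all later ones do. Hence $g_k$ is constant for $k\ge\binom m2$. Lemma~\ref{lem:shift} then shows that every policy in its range is immovable. Every immovable policy is in the range, since it is its own outcome.

\paragraph{Part (b).} Voter 1 prefers higher numbers, as the agenda setter does. Voters 2 and 3 prefer lower numbers, except that voter 2 swaps the pairs $(0,1),(2,3),\dots$ and voter 3 swaps $(1,2),(3,4),\dots$. Then $y\rhd x$ if and only if $y=x+1$. Admit amendments between neighbors on the line
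\[
\dots,4,2,0,1,3,5,\dots.
\]
Let $t_j=\binom{j+1}2$. We show by induction on $j\le m-1$ that $g_{t_j}(x)=\max\{x,j\}$. This holds for $j=0$. Suppose it holds for $j-1$.

The policies $0,\dots,j$ form a segment of the line with ends $j$ and $j-1$. During the next $j$ steps, the value $j$ advances along this segment by one place per step, and it reaches policy $j-1$ at the last step. Nothing else changes. Indeed, a value $\ell\ge j$ can be replaced only by $\ell+1$. That value is held only by policy $\ell+1$, whose neighbors $\ell-1$ and $\ell+3$ do not hold $\ell$ before step $t_j$. This completes the induction.

Taking $j=m-1$, every default leads to her favorite with $\binom m2$ rounds, but default $m-2$ does not with fewer.

\paragraph{Part (c).} The problem is in $\mathsf P$ by \eqref{eq:rec} and (a). For hardness we use two known facts. First, evaluating a circuit of binary AND and OR gates, listed in topological order, is $\mathsf P$-complete (Goldschlager, 1977). Second, every tournament is the majority relation of an explicit profile with two voters per pair and all margins equal to two (McGarvey, 1953). One more voter makes $n$ odd. We may therefore prescribe $\rhd$ to be any subrelation of $\succ_A$, by having the majority oppose her on all other pairs.

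Say that $x$ \emph{hears} $a$ if $a\in\Gamma(x)$. Below, a chain of $\rhd$ signs prescribes only its consecutive pairs. Each node $i$ of the circuit has policies $s_i$ and $y_i$. If $i$ is a true input, then $s_i$ hears $y_i$ and $y_i\rhd s_i$. If $i$ is a gate with predecessors $j$ and $\ell$, add policies $c_i,d_i,p_i,q_i$ as follows:
\begin{itemize}
\item $c_i$ hears $s_j$ and $p_i$, and $p_i\rhd y_j\rhd c_i$;
\item $d_i$ hears $s_\ell$ and $q_i$, and $q_i\rhd y_\ell\rhd d_i$;
\item $s_i$ hears $c_i$, $d_i$, and $y_i$;
\item for AND, $y_i\rhd q_i\rhd p_i\rhd s_i$; for OR, $y_i\rhd p_i\rhd s_i$ and $y_i\rhd q_i\rhd s_i$.
\end{itemize}
The policies $p_i,q_i,y_i$ keep their own values. By induction over the nodes, $c_i$ takes values in $\{c_i,y_j,p_i\}$, $d_i$ in $\{d_i,y_\ell,q_i\}$, and $s_i$ in $\{s_i,p_i,q_i,y_i\}$. Moreover, $c_i$ reaches $p_i$ exactly when $j$ is true, $d_i$ reaches $q_i$ exactly when $\ell$ is true, and both then stay fixed. So $s_i$ reaches $y_i$ exactly when $i$ is true.

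For the output node $o$, add a policy $b$ that hears $s_o$, with $y_o\rhd b$. Then $b$ changes value exactly when the circuit is true. If there are $N$ policies so far, all these changes occur within $K=N^2$ steps, by (a).

Finally, add policies $w,e_1,\dots,e_K$. Let $e_1$ hear $w$, let $e_{t+1}$ hear $e_t$, and let the $N$ earlier policies hear $e_K$. Let $w$ improve on every other policy except $b$. The first $K$ steps are unaffected for the earlier policies. By step $K+1$, every value other than $b$ has become $w$, and nothing changes afterward. Thus $w$ is the only immovable policy exactly when the circuit is true.

Her ranking puts $w$ first. Next come the triples $y_i\succ_A q_i\succ_A p_i$ (just $y_i$ for an input) in decreasing order of $i$, and then the remaining policies in any order. This ranking extends $\rhd$, and the construction uses logarithmic space.\qed

\subsection{Proof of Lemma~\ref{lem:chain}}

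\paragraph{Part (a).} If $f_{k+1}(x)\ne f_k(x)$, a winning coalition voted for the former against the latter. This gives the first claim.

We prove the inequality by induction on $k$. For $k=0$, every admissible $y\succ_M x$ passes, and she can also keep $x$. She therefore obtains at least $V(x)-\varepsilon$.

For $k\ge1$, let $q=f_k(x)$. Play from $x$ with $k$ rounds left yields a next default $a\in\Gamma(x)$ with $f_{k-1}(a)=q$. Since $a\in\Gamma(x)$, it can also be the default with $k$ rounds left. Let $p=f_k(a)$. By induction, $u_A(p)\ge V(q)-k\varepsilon$.

Now let her propose $a$ at $x$ with $k+1$ rounds left. Passage leads to $p$ and rejection to $q$. If $p=q$, she obtains $p$. If $p\ne q$, then at $a$ with $k$ rounds left a proposal with these same two outcomes passes. By (ii), so does the present one. She can thus obtain $p$, and (iii) gives $u_A(f_{k+1}(x))\ge u_A(p)-\varepsilon$.

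\paragraph{Part (b).} The function $V$ is lower semicontinuous, because $\Gamma$ is lower hemicontinuous and $\succ_M$ is open. The policies reachable from $x^0$ in $T$ rounds form a compact set. Take the profiles in the definition of regularity, with outcome maps $f^j_k$. Along a subsequence, $f_k^j(x^0)\to y_k$ for each $k\le T$. Since $\succeq_M$ is closed, (a) yields \eqref{eq:chain}.\qed

\subsection{Proof of Theorem~\ref{thm:cont}}

\paragraph{Part (a).} We use a limiting argument in the spirit of Hellwig, Leininger, Reny, and Robson (1990). For each $j$, define outcome maps $f^j_k$ on $X$ by backward induction. Voters approve only if they strictly prefer the outcome of passage. The agenda setter proposes the default unless some proposal does strictly better. In that case she chooses such a proposal within $1/j$ of her supremum. These profiles are $1/j$-non-capricious, and they leave an unimprovable default in place.

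Let $F_k(x)$ be the set of limits of sequences $f_k^{j_\ell}(x_\ell)$ with $j_\ell\to\infty$ and $x_\ell\to x$. Every such sequence has a convergent subsequence, since $\Gamma$ maps compact sets to compact sets. We claim that each $y\in F_k(x)$ is the outcome of a pure equilibrium of the $k$-round game from $x$. Applying the claim to a limit point of $f_T^j(x^0)$ proves (a).

The claim is trivial for $k=0$. Suppose it holds for $k$, and let $y=\lim f_{k+1}^{j_\ell}(x_\ell)$. Pass to a subsequence on which $f_k^{j_\ell}(x_\ell)\to q\in F_k(x)$ and her chosen proposals $a_\ell$ converge to some $a\in\Gamma(x)$.

For each $b\in\Gamma(x)$, choose $b_\ell\in\Gamma(x_\ell)$ with $b_\ell\to b$, taking $b_\ell=a_\ell$ if $b=a$. Along a further subsequence, which may depend on $b$, we have $f_k^{j_\ell}(b_\ell)\to p_b\in F_k(b)$, and the profile of votes on $b_\ell$ is constant. Prescribe that profile of votes after proposal $b$. After passage, play an equilibrium with outcome $p_b$. After rejection, play one with outcome $q$.

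By continuity, each voter votes for an outcome he weakly prefers. Proposing $a$ yields $y$. Proposing $b$ yields the limit of the outcomes from proposing $b_\ell$, and these exceed her chosen payoffs by at most $1/j_\ell$. Hence $b$ gives her at most $u_A(y)$, and $a$ is optimal.

\paragraph{Parts (b) and (c).} Necessity in (b) follows from (a). Suppose that the problem is manipulable, and let $B=\{x:u_A(x)\le u_A^*-\delta\}$. We may assume that $B$ is nonempty. The function
\[
\mu(x)=\sup_{y\in\Gamma(x)}\ \max_{S\text{ winning}}\ \min_{i\in S\cup\{A\}}\bigl(u_i(y)-u_i(x)\bigr)
\]
is lower semicontinuous. By permissiveness it is positive on the compact set $B$, so $\mu>2\eta$ on $B$ for some $\eta>0$. Along a sequence satisfying \eqref{eq:chain}, her payoff never falls, and it rises by at least $\eta$ at each step taken from $B$. Any integer $T_\delta>(u_A^*-\min u_A)/\eta$ therefore proves (b).

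For (c), choose $\varepsilon_\delta$ so that no utility varies by more than $\eta$ between points at distance at most $\varepsilon_\delta$. In a finite $\varepsilon_\delta$-approximation, each $x\in Y\cap B$ then has an admissible improvement that gains her at least $\eta$. The unique equilibrium outcomes $g_k$ of that game arise from a $0$-non-capricious profile. Lemma~\ref{lem:chain}(a) gives the same count of rounds.\qed

\subsection{Proof of Theorem~\ref{thm:spatial}}

\paragraph{Part (a).} For $x\ne0$, choose $v\in D\cap W$ with $v\cdot x\le-\kappa\|x\|$. Let $t=\min\{r,\kappa\|x\|\}$ and $y=x+tv$. Then $\|y\|^2\le\|x\|^2-\kappa t\|x\|$, so $\|y\|\le\|x\|-\kappa t/2$. Also
\[
\|x-x_i\|^2-\|y-x_i\|^2=\|x\|^2-\|y\|^2+2t\,v\cdot x_i,
\]
which is positive for a majority. Thus $y$ is an admissible improvement, and \eqref{eq:chain} gives
\[
\|y_{k+1}\|\le\|y_k\|-\tfrac\kappa2\min\{r,\kappa\|y_k\|\}.
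\]
After $\lceil2R/(\kappa r)\rceil$ steps the norm is at most $r/\kappa$. Each later step multiplies it by at most $1-\kappa^2/2\le e^{-\kappa^2/2}$.

\paragraph{Part (b).} If the sphere is spanning, the preceding argument improves every $x\ne0$. Otherwise, some $z\ne0$ has $z\cdot v\ge0$ for all $v\in W$.

Sorting the numbers $v\cdot x_i$ divides $W$ into finitely many polyhedral cones, on each of which $\med$ is linear. Choose finitely many generators for each cone. If a generator $v$ has $\med(v)=0$, then $-v\in W$ too, so $z\cdot v=0$. Hence, for small $t>0$, the point $x=tz$ satisfies $0\le x\cdot v\le\med(v)$ on all generators, and therefore on all of $W$.

Suppose that $x+v\rhd x$. Her gain implies $x\cdot v<0$, and the majority's gain implies $\med(v)>x\cdot v$. The first inequality gives $v\notin W$, so $-v\in W$. But then $-x\cdot v\le-\med(v)$, contradicting the second. So $x$ is unimprovable.

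\paragraph{Part (c).} Let $L=\max_i\|x_i\|$, $\beta=\min_{i,j}(x_i\cdot x_j)/L$, and $\lambda=\beta/(2L)$. Let $C$ be the closed convex cone generated by the voters' ideal points. Then $x_i\cdot y\ge\beta\|y\|$ for all $y\in C$. Start from $y_0\in C$ with $\|y_0\|=r/2\le\beta$. Norms do not increase along \eqref{eq:chain}.

Each $y_{k+1}$ lies in $C$. Otherwise its projection $y'$ onto $C$ is strictly closer to every ideal point, including hers. Then $y'\succ_M y_k$ and $\|y'-y_k\|\le r$, so $V(y_k)\ge u_A(y')>u_A(y_{k+1})$, a contradiction.

Some voter $i$ weakly prefers $y_{k+1}$ to $y_k$. Therefore
\[
L\|y_{k+1}\|\ge x_i\cdot y_{k+1}-\tfrac12\|y_{k+1}\|^2\ge x_i\cdot y_k-\tfrac12\|y_k\|^2\ge\tfrac\beta2\|y_k\|,
\]
and $\|y_T\|\ge\lambda^Tr/2$.\qed

\subsection{Proof of Theorem~\ref{thm:subjects}}

\paragraph{Part (a).} Almost surely, any three voters' ideal points are linearly independent after projection onto any three coordinates. Given $z\ne0$, project everything onto three coordinates on which $z$ does not vanish identically.

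We claim that some $v\perp z$ in this subspace has $\med(v)>0$. If not, then $\med$ vanishes on the plane $z^\perp$, because it is odd. That plane is then covered by the planes $x_i^\perp$, so some $x_i$ is parallel to $z$. Take $j\ne i$ and $v\ne0$ orthogonal to $x_i$ and $x_j$. The other $n-2$ products $v\cdot x_\ell$ are nonzero. After possibly reversing $v$, at least $(n-1)/2$ of them are positive. A small perturbation within $z^\perp$ also makes $v\cdot x_j$ positive. Then $\med(v)>0$, a contradiction.

For small $\varepsilon>0$, the vector $v-\varepsilon z$ has a positive median and a negative product with $z$. This proves the three-issue claim. It also shows that the open cone $U=\{v\in\R^d:\med(v)>0\}$ lies in no closed half-space through the origin. Hence $0$ is in its convex hull.

Take a minimal subset $v_0,\dots,v_j$ of $U$ whose convex hull contains $0$. Its nonnegative combinations form a subspace $H$ of dimension $j$. If $j<d$, choose $d-j+1$ vectors $e_\ell$ that sum to zero and positively span $H^\perp$. Replace $v_0$ by the vectors $v_0+\varepsilon e_\ell$, which lie in $U$ for small $\varepsilon$. In either case we have $d+1$ vectors of $U$ that positively span $\R^d$. The directions along their lines are spanning.

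\paragraph{Part (b).} Suppose that some $z\ne0$ has $z\cdot v\ge0$ for every $v\in W$ with at most two nonzero coordinates. In each coordinate plane $\{a,b\}$, the odd continuous function $\med$ has a nonzero root. Every such root is orthogonal to $z$ and to some $x_i$. Hence $(z_a,z_b)$ is a multiple of $(x_{ia},x_{ib})$ for some voter $i=i(a,b)$. Almost surely no $x_{ia}$ is zero, so no coordinate of $z$ is zero.

For distinct $a,b,c$, let $i,j,\ell$ be the voters associated with $\{a,b\}$, $\{b,c\}$, and $\{c,a\}$. Multiplying the three coordinate ratios gives
\[
x_{ia}x_{jb}x_{\ell c}=x_{ib}x_{jc}x_{\ell a}.
\]
This has probability zero unless $i=j=\ell$. So, almost surely, one voter $i$ serves for every plane, and in each plane $\med$ vanishes exactly on the line orthogonal to $x_i$.

In a given plane, this last event almost surely holds for at most one voter. By symmetry it has probability at most $1/n$ for a given voter. The events are independent across $\lfloor d/2\rfloor$ planes with disjoint coordinates. A union bound over $i$ completes the proof.\qed

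\subsection{Proof of Theorem~\ref{thm:dollar}}

Take a sequence satisfying \eqref{eq:chain}. Let $L_k$ be the voters' total share at $y_k$, and let $H_k\ge L_k/3$ be the sum of their $(n-1)/2$ largest shares. If $H_k>0$, she can take $\min\{r,H_k\}$ from those voters and win the others with arbitrarily small gifts. Hence
\[
L_{k+1}\le L_k-\min\{r,H_k\}\le\max\{L_k-r,\tfrac23L_k\}.
\]
Let $N=\lceil1/r\rceil$, so that $L_0\le Nr$. The upper bound falls by $r$ per step while it is at least $3r$. From $2r$ it falls to $4r/3$ and then to $8r/9$. Thus $L_N\le r$.

Once $L_k\le r$, we have $L_{k+1}\le L_k-H_k$, the total share of a cheapest majority. Since $y_{k+1}\succeq_M y_k$, the policy $y_{k+1}$ preserves the shares of a cheapest set of $(n+1)/2$ voters and gives the other voters nothing. After one such step, at least $(n-1)/2$ voters have nothing. After two, at most one voter has a positive share. After three, none does.\qed

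\subsection{Proof of Theorem~\ref{thm:proc}}

Backward induction gives a unique outcome $g_k(\sigma)$, with $g_0(\sigma)=\pi(\sigma)$. As before, $g_{k+1}(\sigma)$ equals $g_k(\sigma)$ or improves on it. We show by induction on $k$ that if $q=g_k(\sigma)$ is improvable, then $g_{k+1}(\sigma)\rhd q$. For $k=0$, this is (ii). For $k\ge1$, the induction hypothesis rules out $g_{k-1}(\sigma)=q$. So $q$ results from a proposal in $P_k(\sigma)$ that passes, and $q\succ_A\pi(\sigma)$.

If that proposal is $(a,0)$, then $g_{k-1}(\sigma,a)=q$, and so $g_k(\sigma,a)\rhd q$ by induction. If it is $(q,1)$, then (iii) supplies $(p,1)\in P_k(\sigma)$ with $p\rhd q$. In both cases, (i) gives her a proposal with $k+1$ rounds left whose passage leads to an improvement on $q$. Its rejection leads to $q$, so it passes. This completes the induction, and the count of rounds is the same as in Theorem~\ref{thm:finite}.\qed

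\end{document}
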